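# Non-Archimedean Monge–Ampère measures. Domination, continuity and polarizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth projective variety of dimension at least two over a non-Archimedean field, and $L$ an ample line bundle on $X$. We construct a dense set of continuous semipositive metrics on $L$ whose Monge–Ampère measure is dominated by that of a continuous semipositive metric on an ample $\mathbb Q$-line bundle $M$ only if $M-L$ is nef. Such a measure determines the numerical class of $L$ up to a scalar. If one of its atoms is removed, no positive multiple of what remains is the measure of a continuous semipositive metric on any ample line bundle. Hence, over a discretely valued field, a conjecture of S.-W. Zhang on the range of the Monge–Ampère operator fails on every such variety.

## Introduction

A semipositive metric on an ample line bundle over a non-Archimedean field induces a measure on the associated Berkovich space [Cha06]. These measures govern the variation of heights and the distribution of points of small height. It is therefore natural to ask which measures arise in this way.

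A basic result on this question is the non-Archimedean Calabi–Yau theorem. Let $K$ be a field, complete for a nontrivial non-Archimedean absolute value, and $X$ a smooth, projective and geometrically integral variety of dimension $n$ over $K$. For a continuous semipositive metric $\phi$ on an ample line bundle $L$, write $\operatorname{MA}(\phi)=c_1(L,\phi)^n$ and set
$$
\mathcal M_{\rm c}(L)=\{\operatorname{MA}(\phi)/(L^n)\mid \phi\text{ continuous and semipositive}\}.
$$
Yuan and Zhang proved that $\operatorname{MA}(\phi)$ determines $\phi$ up to a constant [YZ17]. Boucksom, Favre and Jonsson proved that $\mathcal M_{\rm c}(L)$ contains the probability measures carried by a skeleton, in residue characteristic zero and under an algebraicity hypothesis [BFJ15].

For a discretely valued field, Zhang recently described the measures of Hölder continuous metrics. They are exactly the probability measures dominated by a finite combination of mixed measures $c_1(\overline L_1)\cdots c_1(\overline L_n)$ of ample line bundles with Hölder semipositive metrics [Zha26, Theorem B]. In particular, this set does not depend on $L$. The same independence is known for measures of finite energy [BJ25]. Zhang proposed the corresponding description for continuous metrics.

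**Conjecture** ([Zha26, Conjecture 3.2.1]). *A Radon probability measure belongs to $\mathcal M_{\rm c}(L)$ if and only if it is dominated by a finite nonnegative combination of mixed measures of ample line bundles with continuous semipositive metrics.*

We show that domination between measures of continuous metrics is instead constrained by the nef cone.

**Theorem.** *Suppose that $n\ge2$ and let $L$ be an ample line bundle on $X$. The metrics $\phi$ with the following property are dense among the continuous semipositive metrics on $L$. For every ample $\mathbb Q$-line bundle $M$ such that $M-L$ is not nef, and every continuous semipositive metric $\psi$ on $M$, there are infinitely many points $\xi\in X^{\rm an}$ with*
$$
\operatorname{MA}(\psi)\{\xi\}<\operatorname{MA}(\phi)\{\xi\}.
$$

The condition on $M$ is optimal up to the boundary of the nef cone. Indeed, if $M-L$ is ample, then adding to $\phi$ a semipositive metric on $M-L$ gives a metric $\psi$ with $\operatorname{MA}(\psi)\ge\operatorname{MA}(\phi)$.

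Let $\mu=\operatorname{MA}(\phi)/(L^n)$ for a metric as in the theorem. We deduce two consequences (Corollaries 6.2 and 6.3):

- The measure $\mu$ belongs to $\mathcal M_{\rm c}(M)$ if and only if $M$ is numerically proportional to $L$.
- For every $\varepsilon>0$, there is a probability measure $\mu'\le(1+\varepsilon)\mu$ that belongs to $\mathcal M_{\rm c}(M)$ for no ample $M$.

Thus the non-Archimedean case of the conjecture is false for every pair $(X,L)$ of dimension at least two.

Zhang also states his conjecture over $\mathbb C$, a case that we do not treat. There it is a compact version of the continuous subsolution problem, which goes back to Kołodziej's theorem on bounded subsolutions [Koł95]. We refer to [DDG+14] for the Hölder case, and to [KN20] for a local result under a Dini-type condition on the modulus of continuity.

The proof of the theorem is a reduction to convex analysis. Let $C$ be a curve with $M\cdot C<L\cdot C$. Very close to $C$ we place an auxiliary curve that runs along it many times. Around this second curve there are toric coordinates, in which a semipositive metric defines a convex function. The growth of this function along a certain grid is prescribed, up to a bounded error, by the degree of the line bundle on $C$. An arbitrarily small perturbation of the metric of $L$ creates atoms at the points of the grid. A convex function with atoms of this size must grow at almost the rate prescribed by $L\cdot C$, which is impossible for a metric on $M$.

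We use the description of the measures of toric metrics and the averaging of metrics from [BPS14], together with the local theory of [CD12]. The growth estimate is a discrete form of the interpretation of Monge–Ampère equations by stochastic control [Gav77]. Lemma 3.1 plays the role of the theorems on extension of sections with small loss of norm [Zha95, CM18].

Section 1 collects the facts that we need on metrics and measures. Section 2 contains the estimate for convex functions. In Sections 3 and 4 we construct the auxiliary curve and the coordinates, and in Section 5 the perturbation. The theorem and its corollaries are proved in Section 6.

## Conventions and notations

- $K^\circ$ is the valuation ring of $K$, $K^{\circ\circ}$ its maximal ideal, and $\mathbb K$ the completion of an algebraic closure of $K$.
- $X$ is as in the introduction. From Section 2 on, $n\ge2$.
- Metrics are continuous. Line bundles and metrics are written additively. The weight of a metric $\phi$ in a frame $e$ is $\phi_e=-\log\|e\|$, and $\phi+f$ is the metric with weights $\phi_e+f$. We set $\operatorname{dist}(\phi,\phi')=\sup|\phi-\phi'|$.
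- A point of $X^{\rm an}_{\mathbb K}$ is *generic* if it lies over the generic point of $X_{\mathbb K}$.
- $\partial G(\tau)$ is the subdifferential of a convex function $G$ at $\tau$, and $\operatorname{vol}$ is the Lebesgue measure.

## 1. Semipositive metrics and their associated measures

A metric is *semipositive* if it is a uniform limit of metrics induced by nef models. A *Weil metric* on $L$ is one with weights $\frac1k\log\max_i|s_i/e^k|$, where the $s_i$ are finitely many sections generating $kL$. For a semipositive metric $\phi$, the Radon measure $\operatorname{MA}(\phi)$ has mass $(L^n)$ and is homogeneous of degree $n$ in $(L,\phi)$. It varies continuously, for the weak topology, under uniform convergence.

**Proposition 1.1.** *Let $L$ be an ample $\mathbb Q$-line bundle.*

1. *A metric on $L$ is semipositive if and only if it is a uniform limit of Weil metrics.*
2. *The space $X^{\rm an}$ is the quotient of $X^{\rm an}_{\mathbb K}$ by the absolute Galois group of $K$. The measure of the base change to $\mathbb K$ of a semipositive metric $\phi$ is Galois invariant, and its direct image is $\operatorname{MA}(\phi)$.*
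3. *The set of measures of semipositive metrics on $L$ depends only on the numerical class of $L$.*

*Proof.* For (1), see [BE21] or [Zha26, §1.1]. For (2), see [Ber90, Corollary 1.3.6] and [Gub07, §3].

A numerically trivial bundle $N$ has a flat metric $\phi_N$. Every mixed measure having $\phi_N$ as a factor vanishes, and there is a semipositive metric $\phi_\Theta$ on a bundle $\Theta$ such that $\phi_N+t\phi_\Theta$ is semipositive for all rational $t>0$ [Zha26, §1.1]. After scaling $\Theta$, we may choose a semipositive metric $\phi'$ on $L-\Theta$. If $\phi$ is semipositive on $L$, then so are the metrics $(1-t)\phi+(\phi_N+t\phi_\Theta)+t\phi'$ on $L+N$. Their limit as $t\to0$ is $\phi+\phi_N$, which has the same measure as $\phi$. This proves (3). ∎

For $\xi\in X_{\mathbb K}^{\rm an}$, we write $\operatorname{MA}(\phi)\{\xi\}$ for the mass at $\xi$ of the measure of the base change. If $\operatorname{MA}(\psi)\{\xi\}<\operatorname{MA}(\phi)\{\xi\}$, then by (2) the Galois orbit of $\xi$ is finite, and the same inequality holds at the image of $\xi$ in $X^{\rm an}$.

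**Remark 1.2.** Suppose that $K$ has characteristic $p>0$, and let $K'$ be the completion of its perfect closure. Then $X_{K'}^{\rm an}=X^{\rm an}$, and an ample line bundle on $X$ has the same semipositive metrics over both fields. Indeed, the sections defining a Weil metric over $K'$ can be approximated by sections over the perfect closure, and suitable $p^k$-th powers of these are defined over $K$.

**Definition 1.3.** Let $\phi$ be a metric on $L$. A *logarithmic function* is an expression
$$
F=c+\sum_ia_i\log\|s_i\|,
$$
where $c\in\mathbb R$, the $a_i$ are finitely many positive rational numbers, $s_i$ is a nonzero global section of $k_iL$, and the norms are those induced by $\phi$. Its *degree* is $\sum_ia_ik_i$.

**Lemma 1.4.** *Let $\phi$ be a semipositive metric on an ample line bundle. Let $F_0,\dots,F_l$ be logarithmic functions of degree at most $1$, with $F_0$ constant. Then $\phi+\max_jF_j$ is semipositive.*

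*Proof.* The weight of $\phi+F$ is $(1-\deg F)\phi_e+\sum_i a_i\log|s_i/e^{k_i}|+c$. By uniform approximation, we may assume that $\phi$ is a Weil metric and that all the constants lie in $\mathbb Q\log|K^\times|$. For $k$ sufficiently divisible, each $k(\phi+F_j)$ is then the maximum of $\log|s|$ over finitely many sections $s$ of $kL$. The sections coming from $F_0$ have no common zero, so the maximum over $j$ is a Weil metric. ∎

We now pass to the local theory. Let $W$ be an open subset of the analytification of an $n$-dimensional variety over $\mathbb K$. We denote by $\mathcal P(W)$ the set of limits, uniform on compact subsets, of functions $\max_i(a_i\log|f_i|+c_i)$. Here $a_i\in\mathbb Q_{>0}$, $c_i\in\mathbb R$, and the $f_i$ are finitely many analytic functions without common zero. This set is a convex cone, stable under maxima. It contains the real multiples of $\log|f|$ when $f$ is invertible.

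On the torus with coordinates $u_1,\dots,u_n$, set $\operatorname{trop}=(\log|u_1|,\dots,\log|u_n|)$. For $\tau\in\mathbb R^n$, let $\eta_\tau$ be the point defined by
$$
\log\Big|\sum_\beta c_\beta u^\beta\Big|(\eta_\tau)=\max_\beta\big(\log|c_\beta|+\langle\beta,\tau\rangle\big).\tag{1.1}
$$

**Proposition 1.5.** *Each $v\in\mathcal P(W)$ has an associated positive Radon measure $\operatorname{MA}(v)$, with the following properties.*

1. *It is compatible with restriction to open subsets and with isomorphisms, and it is continuous under uniform convergence.*
2. *$\operatorname{MA}(av)=a^n\operatorname{MA}(v)$ for $a\ge0$, and $\operatorname{MA}(v+v')\ge\operatorname{MA}(v)$ for $v'\in\mathcal P(W)$.*
3. *If $\phi$ is a semipositive metric on an ample line bundle with a frame $e$ on $W$, then $\phi_e\in\mathcal P(W)$ and $\operatorname{MA}(\phi_e)=\operatorname{MA}(\phi)|_W$.*
4. *If $G$ is a convex function on a convex open set $\Omega\subset\mathbb R^n$, then $G\circ\operatorname{trop}\in\mathcal P(\operatorname{trop}^{-1}\Omega)$, and its measure has mass $n!\operatorname{vol}(\partial G(\tau))$ at $\eta_\tau$.*

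*Proof.* The measure is the product $(d'd''v)^n$ of [CD12, §5.6], which satisfies (1) and (2). Statement (3) follows from [CD12, Théorème 6.9.3] and Proposition 1.1(1). By locality, (4) is the formula for the measure of a toric metric [BPS14, Theorem 4.8.11], see [GH17] for non-discrete valuations. ∎

The next lemma is the analogue of a standard inequality on contact sets, see for instance [DT21].

**Lemma 1.6.** *Let $v\le v'$ be in $\mathcal P(W)$, and suppose that $v(\xi)=v'(\xi)$. Then $\operatorname{MA}(v)\{\xi\}\le\operatorname{MA}(v')\{\xi\}$.*

*Proof.* The function $\max(v,v'-1/j)$ agrees with $v$ near $\xi$ and converges uniformly to $v'$. The mass of a compact set is upper semicontinuous under weak convergence. ∎

Combining it with the averaging of metrics in [BPS14, §4.3], we obtain a bound for atoms.

**Proposition 1.7.** *Let $\Omega\subset\mathbb R^n$ be convex and open, and $v\in\mathcal P(\operatorname{trop}^{-1}\Omega)$. Then $G(\tau)=v(\eta_\tau)$ is convex, and*
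$$
\operatorname{MA}(v)\{\eta_\tau\}\le n!\operatorname{vol}(\partial G(\tau)).
$$

*Proof.* An analytic function $f$ on $\operatorname{trop}^{-1}\Omega$ is a Laurent series. By (1.1), $\log|f|(\eta_\tau)$ is convex in $\tau$ and bounds $\log|f|$ on $\operatorname{trop}^{-1}(\tau)$. These properties pass to maxima and to limits. Hence $G$ is convex and $v\le G\circ\operatorname{trop}$, with equality at $\eta_\tau$. We conclude by Lemma 1.6 and Proposition 1.5(4). ∎

## 2. Convex functions on a geometric grid

For $k\in\mathbb Z$ and $t<0$, set
$$
\ell_k(t)=n^kt+k,\qquad a_k=-\frac1{(n-1)n^k},\qquad g(t)=\max_k\ell_k(t).
$$
We have $\ell_{j+1}(a_k)-\ell_j(a_k)=1-n^{j-k}$. Hence the maximum at $a_k$ is attained exactly by $\ell_k$ and $\ell_{k+1}$, and
$$
g(a_k)=k-\frac1{n-1},\qquad \operatorname{vol}(\partial g(a_k))=\frac1{|a_k|}.\tag{2.1}
$$
For $\mathbf k\in\mathbb Z^n$, write $a_{\mathbf k}=(a_{k_1},\dots,a_{k_n})$. For an integer $p\ge1$, we consider the finite set
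$$
\Gamma_p=\{\mathbf k\in\mathbb Z^n\mid 1\le k_i\le2p^2+1\ \text{ and }\ |k_i-k_1|\le np\ \text{ for all }i\}.
$$

**Definition 2.1.** Let $\Omega\subset\mathbb R^n$ be open, not necessarily convex. A function on $\Omega$ is *convex* if it satisfies the convexity inequality for every three collinear points of $\Omega$.

**Proposition 2.2.** *Let $U$ be a convex function on an open set containing the points $a_{\mathbf k}$, $\mathbf k\in\Gamma_p$. Let $\gamma>0$, $\beta\in\mathbb R$ and $\omega\ge0$. Suppose that the numbers $U(a_{\mathbf k})-\beta k_1$, $\mathbf k\in\Gamma_p$, lie in an interval of length $\omega$, and that*
$$
\operatorname{vol}(\partial U(a_{\mathbf k}))\ge\gamma^n\prod_i|a_{k_i}|^{-1}\qquad\text{for all }\mathbf k\in\Gamma_p.
$$
*Then $(n\gamma-\beta)p^2\le6n\omega$.*

*Proof.* We may assume that $n\gamma>\beta$. Consider the following random walk on $\mathbb Z^n$, starting at the point with all coordinates equal to $p^2+1$. At each step a coordinate is chosen uniformly. It is increased by $1$ with probability $n/(n+1)$, and decreased by $1$ otherwise. Set $\lambda=(n-1)/(n+1)\ge1/3$. Each coordinate has mean increment $\lambda/n$.

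We stop the walk after $p^2$ steps, or earlier if some $|k_i-k_1|$ reaches $np$. The stopped walk remains in $\Gamma_p$. Each $k_i-k_1$ is a martingale with increments bounded by $1$. By Kolmogorov's inequality, an early stop has probability at most $(n-1)p^2/(np)^2\le1/2$. Thus the expected number of steps is at least $p^2/2$.

Let $\mathbf k$ be a position from which a step is taken. Let $d_i^+$ and $d_i^-$ be the right and left partial derivatives of $U$ at $a_{\mathbf k}$ in the $i$-th variable. We have
$$
\frac n{n+1}(a_{k+1}-a_k)=\frac1{n+1}(a_k-a_{k-1})=\lambda|a_k|.
$$
By convexity, the mean increment of $U(a_{\mathbf k})$ is at least
$$
\frac\lambda n\sum_i(d_i^+-d_i^-)|a_{k_i}|\ \ge\ \lambda\Big(\prod_i(d_i^+-d_i^-)|a_{k_i}|\Big)^{1/n}\ \ge\ \lambda\gamma.
$$
The last inequality holds because $\partial U(a_{\mathbf k})\subset\prod_i[d_i^-,d_i^+]$.

Therefore $U(a_{\mathbf k})-\beta k_1$ has mean increment at least $(n\gamma-\beta)/(3n)$ at each step. Its total increase is at most $\omega$, and the result follows by taking expectations. ∎

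## 3. A toric curve over the valuation ring

Fix an integer $h\ge1$ and $c\in K$ with $\nu:=\log|c|>0$. In $K[w]$, set
$$
\chi_k=c^kw^{n^k}\quad(0\le k\le h),\qquad A=\sum_{k\text{ even}}\chi_k,\qquad B=\sum_{k\text{ odd}}\chi_k.
$$
At a point where $\log|w|=\nu t$, we have $\log|\chi_k|=\nu\ell_k(t)$. The auxiliary curve mentioned in the introduction will be cut out by the graph of $A/B$.

**Lemma 3.1.**

1. *Let $0\le k<h$. On a sufficiently thin annulus around $\log|w|=\nu a_k$, one of $|A|,|B|$ equals $|\chi_k|$ and the other equals $|\chi_{k+1}|$. Where $\log|w|=\nu a_k$, both are equal to $\exp(\nu g(a_k))$.*
2. *There is an integer $N_0$ such that, for all $N\ge N_0$ and $0\le k\le h$, there is a bihomogeneous polynomial $R_{k,N}\in K^\circ[X_0,X_1;Y_0,\dots,Y_h]$ of bidegree $(N-N_0,N_0)$ with*
$$
R_{k,N}(B,A;\chi_0,\dots,\chi_h)=\chi_k^N.
$$

*Proof.* Near $a_k$, the functions $\ell_k$ and $\ell_{k+1}$ are strictly larger than the other $\ell_j$. Their indices have different parities, so (1) follows from the ultrametric inequality.

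For (2), let $z$ be a variable of degree one, $m_k=\chi_kz$, and $S=K^\circ[m_0,\dots,m_h]$. This is the homogeneous coordinate ring of a toric model of a monomial curve. For $i<k<j$, put $a=n^j-n^k$ and $b=n^k-n^i$. Then $an^i+bn^j=(a+b)n^k$, and so $ai+bj<(a+b)k$ by strict convexity of the exponential. Hence
$$
m_i^am_j^b=c^{\,ai+bj-(a+b)k}\,m_k^{a+b}\in K^{\circ\circ}S.
$$
Consider a prime ideal of $\overline S=S/(K^{\circ\circ},Az,Bz)$. By these relations, the indices $k$ such that $m_k$ is not in this ideal are contained in a pair of consecutive integers. The sums of the $m_k$ over even and over odd indices both vanish, so there is no such index.

Thus every $m_k$ is nilpotent in $\overline S$, and there is $N_0$ with $\overline S_N=0$ for $N>N_0$. Each $S_N$ is a finitely generated $K^\circ$-module. Nakayama's lemma gives $S_N=Az\,S_{N-1}+Bz\,S_{N-1}$ for $N>N_0$, and (2) follows by iteration. ∎

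## 4. Coordinates along a curve

In this section $K$ is perfect. Let $L$ and $M$ be ample line bundles and $C\subset X$ an integral curve. Let $\phi$ be a semipositive metric on $L$ and $\psi_0$ a Weil metric on $M$. We fix $\varepsilon,\kappa>0$ and set
$$
q=M\cdot C+1.
$$

**Proposition 4.1.** *There is a constant $\kappa'$ such that, for infinitely many integers $m\ge1$, one can find*

- *sections $s_0,s_1$ of $mL$,*
- *regular functions $y_1,\dots,y_{n-1}$ and a frame $e$ of $M$ on $X^\circ=X\setminus\operatorname{div}(s_0)$,*
- *a real number $r>1$,*

*with the properties below. We write $x=s_1/s_0$, $\Phi=(x,y)\colon X^\circ\to\mathbb A^n$, $D=m\,L\cdot C$, and*
$$
\mathbb D=\{|x|\le r,\ |y_i|\le1\}\subset\mathbb A^{n,\rm an}_{\mathbb K}.
$$

1. *$\|s_0\|\le1$ and $\|s_1\|\le1$ everywhere.*
2. *$\Phi^{-1}(\mathbb D)$ contains $D$ disjoint open and closed subsets, called* sheets, *each mapped isomorphically onto $\mathbb D$. On them, $\|s_0\|\ge \exp(-m\varepsilon)$.*
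3. *Let $\psi$ be a semipositive metric on $M$ with $\operatorname{dist}(\psi,\psi_0)<\kappa$, and let $\Psi\colon\mathbb D\to\mathbb R$ be the average of $\psi_e$ over the sheets. Then $|\Psi|\le\kappa'$, and $\Psi$ is a uniform limit of functions of the form*
$$
\sup_P\frac1{kD}\log|P|.
$$
*Here $k\ge1$, and $P$ runs over a family of analytic functions on $\mathbb D$ that are polynomials in $x$ of degree at most $kq$.*

The essential point is that $\kappa'$ does not depend on $m$.

*Proof.* *Step 1: a pencil adapted to $\phi$.* Choose a regular system of parameters $y_1,\dots,y_{n-1}$ of the local ring of $X$ at the generic point of $C$. Choose a section $\lambda$ of a very ample multiple of $L$, not identically zero on $C$, such that on $X\setminus\operatorname{div}(\lambda)$ the $y_i$ are regular and generate the ideal of $C$, and $M$ has a frame $e$. Let $\lambda'$ be a section of the same bundle having no common zero with $\lambda$ on $C$.

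Take a Weil metric $\phi_1$ with $\phi-\varepsilon/4\le\phi_1\le\phi$, and denote its norm by $\|\cdot\|_1$. We scale $\lambda$ and $\lambda'$ to have norm at most $1$. The sections defining $\phi_1$ map $X$ to a projective space, and the closure over $K^\circ$ of the image of $C$ has a one-dimensional special fibre. By prime avoidance, there are two forms of the same degree over the residue field with no common zero on this fibre, neither of which vanishes at the reductions of the zeros of $\lambda\lambda'$ on $C$.

These forms lift to sections $\sigma,\sigma'$ of a multiple of $L$, of norm at most $1$. They satisfy $\max(\|\sigma\|_1,\|\sigma'\|_1)=1$ on $C^{\rm an}$, and both norms equal $1$ near the zeros of $\lambda\lambda'$ on $C$. By compactness,
$$
\max(\|\lambda\sigma^k\|_1,\|\lambda'\sigma'^k\|_1)
$$
has a positive lower bound on $C^{\rm an}$ that is independent of $k$. Hence, for $k$ large, $\sigma_0=\lambda\sigma^k$ and $\sigma_1=\lambda'\sigma'^k$ are sections of a very ample multiple $m_0L$ with
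$$
\|\sigma_0\|,\|\sigma_1\|\le1\ \text{ on }X^{\rm an},\qquad \max(\|\sigma_0\|,\|\sigma_1\|)>\exp(-m_0\varepsilon/2)\ \text{ on }C^{\rm an}.\tag{4.1}
$$
Since $K$ is perfect, $C$ is generically smooth. Adding to $\sigma_1$ a section of small norm, we may assume that $x_0=\sigma_1/\sigma_0$ has nonzero differential on $C$.

Put $X^\circ=X\setminus\operatorname{div}(\sigma_0)$ and $C^\circ=C\cap X^\circ$. The map $x_0\colon C^\circ\to\mathbb A^1$ is finite and separable, of degree $m_0\,L\cdot C$. The subset $\{|x_0|\le1\}$ of $C^{\circ,\rm an}_{\mathbb K}$ is compact. By (4.1), it has a compact neighbourhood $E$ in $X^{\circ,\rm an}_{\mathbb K}$ on which $\|\sigma_0\|\ge\exp(-m_0\varepsilon/2)$. We set
$$
\kappa'=\kappa+\sup_E|\psi_{0,e}|.
$$

*Step 2: discs in the curve.* There are a monic polynomial $H\in K^\circ[x_0][T]$ and a nonzero multiple $\Delta\in K^\circ[x_0]$ of its discriminant such that, over $\{\Delta\ne0\}$, the curve $C^\circ$ is the plane curve $H=0$. Let $\|\Delta\|$ be the Gauss norm, and choose $\varpi\in K^\times$ with $|\varpi|<\|\Delta\|^2$.

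For $a\in\mathbb K^\circ$ outside finitely many residue classes, we have $|\Delta(a)|=\|\Delta\|$. The derivative of $H(a,T)$ at each of its roots then has absolute value at least $\|\Delta\|$. By Hensel's lemma, these roots extend to analytic functions on the disc $|x_0-a|\le|\varpi|$. Since $\Delta$ has no zero on this disc, $C^\circ$ splits completely over it.

There are monic polynomials $Q\in K^\circ[x_0]$ of arbitrarily large degree $d$ whose reduction is separable and has no root in the excluded classes. For such a polynomial, set
$$
m=m_0d,\qquad s_0=\varpi^2\sigma_0^d,\qquad s_1=\sigma_0^dQ(x_0),\qquad r=|\varpi|^{-1}.
$$
Then (1) holds, and $\|s_0\|\ge\exp(-m\varepsilon)$ on $E$ when $d$ is large. The map $x\colon C^\circ\to\mathbb A^1$ is finite of degree $D$. The condition $|x|\le r$ means that $|x_0-a|\le|\varpi|$ for a root $a$ of $Q$. It therefore defines $D$ disjoint discs in $C^{\circ,\rm an}_{\mathbb K}$. They lie in the interior of $E$, and $x$ maps each of them isomorphically onto $\{|x|\le r\}$.

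*Step 3: tubes around the curve.* The scheme-theoretic inverse image of $\mathbb A^1\times\{0\}$ by $\Phi$ is $C^\circ$. Hence $\Phi$ is quasi-finite on an open neighbourhood $X^1$ of $C^\circ$. It is flat there, because $X$ is smooth of dimension $n$. By Zariski's main theorem, $X^1$ is open in a scheme $Y$ that is finite over $\mathbb A^n$. The curve $C^\circ$ is open in the restriction of $Y$ to $\mathbb A^1\times\{0\}$. It is also closed, being finite over $\mathbb A^1$.

For $R>r$ and $\rho$ in $|K^\times|$, write $\mathbb D_{R,\rho}=\{|x|\le R,\ |y_i|\le\rho\}$. The map $Y_{\mathbb K}^{\rm an}\to\mathbb A^{n,\rm an}_{\mathbb K}$ is topologically proper. So, for fixed $R$ and small $\rho$, the inverse image of $\mathbb D_{R,\rho}$ has an open and closed part $\mathcal T\subset X_{\mathbb K}^{1,\rm an}$ whose restriction to $y=0$ is the part $\{|x|\le R\}$ of $C^{\circ,\rm an}_{\mathbb K}$. The map $\mathcal T\to\mathbb D_{R,\rho}$ is finite and flat of degree $D$.

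By the same argument, for small $\rho$ the restriction of $\mathcal T$ to $\mathbb D_{r,\rho}$ is a disjoint union of $D$ open and closed parts contained in $E$, one around each disc of Step 2. Each part is finite flat of degree one, and so maps isomorphically. Once $R$ and $\rho$ are chosen, we rescale the $y_i$ so that $\mathbb D_{r,\rho}=\mathbb D$. This gives (2) and the bound $|\Psi|\le\kappa'$.

*Step 4: norms.* Let $\operatorname N$ be the norm from $\mathcal T$ to $\mathbb D_{R,\rho}$. For a real function on $\mathcal T$, let $\operatorname{Tr}$ denote its sum over the fibres, with multiplicities.

Write $\psi_{0,e}=\frac1{k_0}\log\max_i|f_i^0|$, where the $f_i^0e^{k_0}$ are global sections of $k_0M$. Expand $\operatorname N(\sum_iT_if_i^0)=\sum_\beta N_\beta T^\beta$. By Gauss's lemma,
$$
\operatorname{Tr}\psi_{0,e}=\frac1{k_0}\log\max_\beta|N_\beta|.
$$
A section of $k_0M$ that is nonzero on $C$ has at most $k_0\,M\cdot C$ zeros on $C^\circ$. Hence the $N_\beta(x,0)$ are polynomials of degree at most $k_0(q-1)$, and they do not depend on $R$. It follows that there is a constant $c_1$, independent of $R$, such that for all $\rho$ sufficiently small in terms of $R$,
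$$
\exp(\operatorname{Tr}\psi_e)\le c_1R^{\,q-1}\quad\text{on }\mathbb D_{R,\rho}\quad\text{whenever }\operatorname{dist}(\psi,\psi_0)<\kappa.\tag{4.2}
$$
We choose $R$ with $c_1r^q/R<\exp(-D\kappa')$, and then $\rho$ small enough for all of the above.

It is enough to prove (3) for a Weil metric, with $\psi_e=\frac1k\log\max_i|f_i|$. Let $f$ run over the linear combinations of the $f_i$ with coefficients in $\mathbb K^\circ$. Then $|\operatorname N(f)|\le\exp(k\operatorname{Tr}\psi_e)$. At any given point, equality holds for a suitable $f$, because the fibre is finite and the residue field of $\mathbb K$ is infinite.

Expand $\operatorname N(f)$ in powers of $x$, and let $P_f$ be the sum of its terms of degree at most $kq$. By (4.2) and the Cauchy inequalities, on $\mathbb D$ we have
$$
|\operatorname N(f)-P_f|\le(c_1R^{\,q-1})^k(r/R)^{kq}<\exp(-kD\kappa')\le\exp(kD\Psi).
$$
Since $\operatorname{Tr}\psi_e=D\Psi$ on $\mathbb D$, the ultrametric inequality gives $\Psi=\sup_f\frac1{kD}\log|P_f|$. ∎

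## 5. Perturbation of metrics

We now create the atoms, while almost preserving any finite set of existing ones.

**Proposition 5.1.** *Assume that $K$ is perfect. Let $L,M$ be ample $\mathbb Q$-line bundles, $C$ an integral curve, and $\theta\in(0,1)$ a rational number with $M\cdot C<\theta^2\,L\cdot C$. Let $\phi$ be a semipositive metric on $L$, $\psi_0$ a Weil metric on $M$, and $Z$ a finite set of generic points of $X_{\mathbb K}^{\rm an}$. Let $\varepsilon,\kappa>0$.*

*Then there are a semipositive metric $\phi'$ on $L$ and a finite set $Z'$ of generic points, disjoint from $Z$, such that:*

1. *$\operatorname{dist}(\phi,\phi')\le4\varepsilon$.*
2. *$\operatorname{MA}(\phi')\{\xi\}\ge(1-\varepsilon)\operatorname{MA}(\phi)\{\xi\}$ for all $\xi\in Z$.*
3. *For every semipositive metric $\psi$ on $M$ with $\operatorname{dist}(\psi,\psi_0)<\kappa$, there is $\xi\in Z'$ with $\operatorname{MA}(\psi)\{\xi\}<\theta^n\operatorname{MA}(\phi')\{\xi\}$.*

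*Proof.* By homogeneity, we may replace $L$ and $M$ by a common multiple. We can thus assume that they are line bundles and that
$$
\theta_0:=\frac q{L\cdot C}<\theta^2,\qquad\text{where }q=M\cdot C+1.
$$

*Step 1: the parameters.* Let $\kappa'$ be the constant of Proposition 4.1. Choose $p$ so large that
$$
\frac{\varepsilon}{2(np+2)}\Big(\theta-\frac{\theta_0}\theta\Big)p^2>12n\kappa'.\tag{5.1}
$$
Next, choose a large integer $m$ as in that proposition, together with the data that it provides, and $c\in K$ with $\nu=\log|c|>0$, in such a way that
$$
\frac\varepsilon{2(np+2)}\le\alpha:=\frac{\theta\nu}m\le\frac\varepsilon{np+2}.\tag{5.2}
$$
We apply Section 3 with this $c$, with $h=2p^2+2$ and with $w=y_1$. Consider the regular functions on $X^\circ$
$$
u_1=y_1,\qquad u_2=B(y_1)x-A(y_1),\qquad u_i=y_{i-1}\quad(3\le i\le n).
$$
The change of variables $(x,y)\mapsto u$ is an isomorphism where $B\ne0$.

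Choose an integer $b\ge N_0$ such that $s_0^bf$ is a global section of $bmL$ for each of the following functions $f$:

- the monomials of degree $N_0$ in $\chi_0,\dots,\chi_h$;
- the monomials in $u_2,\dots,u_n$ with all exponents at most $n^h$.

Two parameters remain to be chosen: first a large integer $N$, and then a small rational number $\delta>0$.

*Step 2: the metric.* For $0\le k\le h$, set
$$
S_k=s_0^b\,R_{k,N}(s_0,s_1;\chi_0,\dots,\chi_h).
$$
This is a global section of $(b+N-N_0)mL$. The coefficients of $R_{k,N}$ lie in $K^\circ$, and $s_0,s_1$ have norm at most $1$. Hence $\|S_k\|$ is bounded above independently of $N$. Since $Bx=A+u_2$, we also have
$$
S_k=s_0^{\,b+N-N_0}\,B^{N_0-N}\,R_{k,N}(B,A+u_2;\chi_0,\dots,\chi_h),\tag{5.3}
$$
and the last factor is congruent to $\chi_k^N$ modulo $u_2$ in $K[u_1,u_2]$.

For $\mathbf j\in\Gamma_p+\{0,1\}^n$, define the logarithmic function
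$$
F_{\mathbf j}=\frac\theta{mN}\log\|S_{j_1-1}\|+\delta^2\log\Big\|s_0^b\prod_{i\ge2}u_i^{\,n^{j_i}}\Big\|+\alpha\Big(1+\frac1n\sum_i(j_i-j_1)\Big).
$$
Its degree is
$$
\theta'=\theta\Big(1+\frac{b-N_0}N\Big)+\delta^2bm,
$$
and its constant term is at most $\alpha(np+2)\le\varepsilon$. We also set
$$
F_+=3\varepsilon+\delta\log\|s_0^bu_2\|,\qquad F_-=-3\varepsilon.
$$
For $N$ large and $\delta$ small, all these functions have degree at most $1$, and $F_{\mathbf j}\le2\varepsilon$ and $F_+\le4\varepsilon$ everywhere. We fix such an $N$. By Lemma 1.4, the metric
$$
\phi'=\phi+\max\big(F_-,\ F_+,\ \max_{\mathbf j}F_{\mathbf j}\big)
$$
is semipositive, and it satisfies (1).

The section $s_0^bu_2$ does not vanish at the points of $Z$. So, for $\delta$ small, $F_+>2\varepsilon$ near these points, and $\phi'=\phi+F_+$ there. By Proposition 1.5,
$$
\operatorname{MA}(\phi')\{\xi\}\ge(1-\delta bm)^n\operatorname{MA}(\phi)\{\xi\}\qquad\text{for }\xi\in Z.
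$$
This gives (2).

*Step 3: the new atoms.* Put $T=\alpha/(n\delta^2)$. On the target of the map $\operatorname{trop}$ associated to $u$, we use the variables $t$ defined by
$$
\tau=(\nu t_1,Tt_2,\dots,Tt_n).
$$
For $\mathbf k\in\Gamma_p$, let $\tau_{\mathbf k}$ be the point $t=a_{\mathbf k}$. As $\delta\to0$, its first coordinate stays fixed and the others tend to $-\infty$.

By Lemma 3.1(1), for $\delta$ small there is a convex open neighbourhood $\Omega_{\mathbf k}$ of $\tau_{\mathbf k}$ in the negative orthant with the following properties on $\operatorname{trop}^{-1}\Omega_{\mathbf k}$:

- $\log|B|$ is an affine function of $\tau$;
- $|x|=|A/B|<r$, so that this set is contained in $\mathbb D$;
- for every $k$, the last factor in (5.3) has absolute value $|\chi_k|^N$.

The lift of $\operatorname{trop}^{-1}\Omega_{\mathbf k}$ to a sheet is an open subset of $X_{\mathbb K}^{\rm an}$. Let $Z'$ consist of the lifts of the points $\eta_{\tau_{\mathbf k}}$, $\mathbf k\in\Gamma_p$, to all the sheets. These points are generic, since they induce norms on $\mathbb K[u]$. For $\delta$ small, the value of $|u_2|$ distinguishes them from the points of $Z$.

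We have $\frac\theta m\log|\chi_{j_1-1}|=\alpha(n^{j_1-1}t_1+j_1-1)$, and $\delta^2\log|u_i|=\alpha t_i/n$ for $i\ge2$. On each of the lifted open sets, (5.3) therefore gives
$$
F_{\mathbf j}=\frac\alpha n\sum_i\ell_{j_i}(t_i)+\frac{\theta'}m\log\|s_0\|-\frac\theta m\Big(1-\frac{N_0}N\Big)\log|B|.\tag{5.4}
$$
The index set contains $\mathbf k+\{0,1\}^n$. Hence, near $\tau_{\mathbf k}$, the maximum over $\mathbf j$ of the first term is
$$
G(\tau)=\frac\alpha n\sum_ig(t_i).
$$
At a point $\xi\in Z'$ over $\tau_{\mathbf k}$, we have $\frac\theta m\log|B|=\alpha g(a_{k_1})\ge0$. Using (2.1), (5.2) and Proposition 4.1(2), we obtain
$$
\max_{\mathbf j}F_{\mathbf j}(\xi)\ge\frac\alpha n\sum_i(k_i-k_1)-\varepsilon\ge-2\varepsilon.
$$
On the other hand, $F_+(\xi)\le3\varepsilon+\alpha a_{k_2}/(n\delta)$, which is less than $-2\varepsilon$ for $\delta$ small. We now fix $\delta$.

It follows that $\phi'=\phi+\max_{\mathbf j}F_{\mathbf j}$ near $\xi$. The function $v=-\frac1m\log\|s_0\|$ is a local weight of $\phi$. By (5.4), the corresponding weight of $\phi'$ is the sum of $G\circ\operatorname{trop}$, of $(1-\theta')v$, and of a multiple of $\log|B|$. Proposition 1.5 and (2.1) give
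$$
\operatorname{MA}(\phi')\{\xi\}\ge n!\,V_{\mathbf k},\qquad V_{\mathbf k}:=\operatorname{vol}(\partial G(\tau_{\mathbf k}))=\frac{(\alpha/n)^n}{\nu T^{n-1}\prod_i|a_{k_i}|}.\tag{5.5}
$$

*Step 4: the obstruction.* Suppose that (3) fails for a metric $\psi$. With $\Psi$ as in Proposition 4.1(3), define on $\bigcup_{\mathbf k}\Omega_{\mathbf k}$ the function
$$
U(\tau)=\Psi(\eta_\tau)+\frac qD\log|B|(\eta_\tau).
$$
Let $P$ be analytic on $\mathbb D$ and polynomial in $x$ of degree at most $kq$. Since $x=(A+u_2)/B$, the product $B^{kq}P$ is a power series in $u$ that converges on the unit polydisc. By (1.1), $\log|B^{kq}P|(\eta_\tau)$ is convex on the whole negative orthant. Taking suprema and limits, Proposition 4.1(3) shows that $U$ is convex in the sense of Definition 2.1.

On $\Omega_{\mathbf k}$, the function $U$ is, up to an affine function, the average of the $D$ convex functions that $\psi_e$ defines on the sheets. By our assumption, (5.5) and Proposition 1.7, the subdifferential at $\tau_{\mathbf k}$ of each of them has volume at least $\theta^nV_{\mathbf k}$. The subdifferential of an average is the Minkowski average of the subdifferentials. So the Brunn–Minkowski inequality gives
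$$
\operatorname{vol}(\partial U(\tau_{\mathbf k}))\ge\theta^nV_{\mathbf k}.
$$
In the variables $t$, this is the volume hypothesis of Proposition 2.2 with $\gamma=\theta\alpha/n$.

Finally,
$$
U(\tau_{\mathbf k})=\Psi(\eta_{\tau_{\mathbf k}})+\beta\Big(k_1-\frac1{n-1}\Big),\qquad\text{where }\beta=\frac{q\nu}D=\frac{\theta_0\alpha}\theta.
$$
Since $|\Psi|\le\kappa'$, Proposition 2.2 applies with $\omega=2\kappa'$. It yields
$$
\alpha\Big(\theta-\frac{\theta_0}\theta\Big)p^2\le12n\kappa',
$$
contradicting (5.1) and (5.2). This proves (3). ∎

## 6. Measures and polarizations

We can now prove the theorem stated in the introduction.

**Theorem 6.1.** *Let $\phi_0$ be a semipositive metric on an ample line bundle $L$, and let $\varepsilon>0$. There is a semipositive metric $\phi$ on $L$ with $\operatorname{dist}(\phi,\phi_0)\le\varepsilon$ and with the following property. If $M$ is an ample $\mathbb Q$-line bundle and $\psi$ is a semipositive metric on $M$ such that*
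$$
\operatorname{MA}(\psi)\{\xi\}\ge\operatorname{MA}(\phi)\{\xi\}
$$
*for all but finitely many $\xi\in X^{\rm an}$, then $M-L$ is nef.*

*Proof.* By Remark 1.2, we may assume that $K$ is perfect. There are countably many numerical classes of ample $\mathbb Q$-line bundles $M$ such that $M-L$ is not nef. By Proposition 1.1(3), it suffices to treat one representative of each. For each representative, choose a Weil metric, an integral curve $C$ and a rational number $\theta\in(0,1)$ with $M\cdot C<\theta^2L\cdot C$. Arrange these data in a sequence $(M_j,\psi_j,C_j,\theta_j)_{j\ge1}$ in which each occurs infinitely often. Set
$$
\varepsilon_j=2^{-j}\min(\varepsilon/4,\ 1-\theta_1^n,\ \dots,\ 1-\theta_j^n).
$$
We define metrics $\phi_j$ and finite sets $Z_j$ inductively. They are obtained by applying Proposition 5.1 to $\phi_{j-1}$, the $j$-th data, the set $Z_1\cup\dots\cup Z_{j-1}$, the number $\varepsilon_j$ and $\kappa=j$.

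The metrics $\phi_j$ converge uniformly to a semipositive metric $\phi$ with $\operatorname{dist}(\phi,\phi_0)\le\varepsilon$. For $\xi\in Z_j$, upper semicontinuity of the mass and Proposition 5.1(2) give
$$
\operatorname{MA}(\phi)\{\xi\}\ \ge\ \prod_{i>j}(1-\varepsilon_i)\operatorname{MA}(\phi_j)\{\xi\}\ \ge\ \theta_j^n\operatorname{MA}(\phi_j)\{\xi\}.
$$
Let $\psi$ be a semipositive metric on one of the representatives $M$. There are infinitely many $j$ with $M_j=M$ and $\operatorname{dist}(\psi,\psi_j)<j$. For each of them, Proposition 5.1(3) provides $\xi_j\in Z_j$ with
$$
\operatorname{MA}(\psi)\{\xi_j\}<\operatorname{MA}(\phi)\{\xi_j\}.
$$
These points are distinct and have finite Galois orbits. Their images in $X^{\rm an}$ therefore form an infinite set, on which the same inequality holds. ∎

For the rest of the section, $\phi$ is a metric as in Theorem 6.1 and $\mu=\operatorname{MA}(\phi)/(L^n)$. Taking $M=L/2$ in the theorem shows that $\mu$ has infinitely many atoms.

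**Corollary 6.2.** *Let $M$ be an ample line bundle. The following conditions are equivalent:*

1. *$\mu\in\mathcal M_{\rm c}(M)$;*
2. *$\mathcal M_{\rm c}(L)\subset\mathcal M_{\rm c}(M)$;*
3. *$L$ and $M$ are numerically proportional.*

*Proof.* Condition (3) implies (2) by Proposition 1.1(3), and (2) clearly implies (1).

Suppose that $\mu=\operatorname{MA}(\psi)/(M^n)$, and set $t_0=((L^n)/(M^n))^{1/n}$. For rational $t\ge t_0$, we have $\operatorname{MA}(t\psi)\ge\operatorname{MA}(\phi)$, and so $tM-L$ is nef. Hence $E=t_0M-L$ is nef. Since $(L+E)^n=(L^n)$, we get $E\cdot L^{n-1}=0$.

Every integral curve is a component of a complete intersection curve whose class is a multiple of $L^{n-1}$. Since $E$ is nef, it has degree zero on every curve. This proves (3). ∎

**Corollary 6.3.** *Let $\xi$ be any atom of $\mu$, with mass $a$. Then the probability measure*
$$
\mu_\xi=\frac{\mu-a\,\delta_\xi}{1-a}
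$$
*belongs to $\mathcal M_{\rm c}(M)$ for no ample line bundle $M$. In particular, over a complete discretely valued field, [Zha26, Conjecture 3.2.1] fails for every $X$ of dimension at least two and every ample line bundle on it.*

*Proof.* Suppose that $\mu_\xi=\operatorname{MA}(\psi)/(M^n)$. Choose a rational number $t>0$ with
$$
(1-a)(L^n)\le t^n(M^n)<(L^n).
$$
The first inequality gives $\operatorname{MA}(t\psi)\ge\operatorname{MA}(\phi)$ outside $\xi$. By Theorem 6.1, $tM-L$ is nef, which contradicts the second inequality.

Since $\mu_\xi\le(1-a)^{-1}\mu$, this measure satisfies the domination condition of the conjecture. ∎

As $\mu$ has infinitely many atoms, $a$ can be taken arbitrarily small. This gives the measures $\mu'\le(1+\varepsilon)\mu$ announced in the introduction.

**Example 6.4.** On $\mathbb P^2$, a probability measure can be at most $1+\varepsilon$ times the measure of a semipositive metric on $\mathcal O(1)$ without being the measure of such a metric. On $\mathbb P^1\times\mathbb P^1$, neither of the sets $\mathcal M_{\rm c}(\mathcal O(1,1))$ and $\mathcal M_{\rm c}(\mathcal O(1,2))$ contains the other.

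**Remark 6.5.** Suppose that $K$ is discretely valued. By [Zha26, Theorem B] and Corollary 6.3, the metrics of Theorem 6.1 are not Hölder continuous. If moreover the residue characteristic is zero, [Zha26, Theorem C] shows that the Monge–Ampère equation for $\mu_\xi$ on $L$ has a solution of finite energy, unique up to a constant. Corollary 6.3 says that this solution is not a continuous semipositive metric.

## References

[Ber90] V. G. Berkovich, *Spectral theory and analytic geometry over non-Archimedean fields*, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

[BE21] S. Boucksom and D. Eriksson, *Spaces of norms, determinant of cohomology and Fekete points in non-Archimedean geometry*, Adv. Math. 378 (2021).

[BFJ15] S. Boucksom, C. Favre and M. Jonsson, *Solution to a non-Archimedean Monge–Ampère equation*, J. Amer. Math. Soc. 28 (2015).

[BJ25] S. Boucksom and M. Jonsson, *Measures of finite energy in pluripotential theory: a synthetic approach*, arXiv:2307.01697.

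[BPS14] J. I. Burgos Gil, P. Philippon and M. Sombra, *Arithmetic geometry of toric varieties. Metrics, measures and heights*, Astérisque 360 (2014).

[Cha06] A. Chambert-Loir, *Mesures et équidistribution sur les espaces de Berkovich*, J. reine angew. Math. 595 (2006).

[CD12] A. Chambert-Loir and A. Ducros, *Formes différentielles réelles et courants sur les espaces de Berkovich*, arXiv:1204.6277v1.

[CM18] H. Chen and A. Moriwaki, *Extension property of semipositive invertible sheaves over a non-archimedean field*, Ann. Sc. Norm. Super. Pisa Cl. Sci. 18 (2018).

[DDG+14] J.-P. Demailly, S. Dinew, V. Guedj, H. H. Pham, S. Kołodziej and A. Zeriahi, *Hölder continuous solutions to Monge–Ampère equations*, J. Eur. Math. Soc. 16 (2014).

[DT21] E. Di Nezza and S. Trapani, *Monge–Ampère measures on contact sets*, Math. Res. Lett. 28 (2021).

[Gav77] B. Gaveau, *Méthodes de contrôle optimal en analyse complexe. I. Résolution d'équations de Monge–Ampère*, J. Funct. Anal. 25 (1977).

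[Gub07] W. Gubler, *Tropical varieties for non-archimedean analytic spaces*, Invent. Math. 169 (2007).

[GH17] W. Gubler and J. Hertel, *Local heights of toric varieties over non-archimedean fields*, Publ. Math. Besançon (2017).

[Koł95] S. Kołodziej, *The range of the complex Monge–Ampère operator. II*, Indiana Univ. Math. J. 44 (1995).

[KN20] S. Kołodziej and N. C. Nguyen, *A remark on the continuous subsolution problem for the complex Monge–Ampère equation*, Acta Math. Vietnam. 45 (2020).

[YZ17] X. Yuan and S.-W. Zhang, *The arithmetic Hodge index theorem for adelic line bundles*, Math. Ann. 367 (2017).

[Zha95] S.-W. Zhang, *Positive line bundles on arithmetic varieties*, J. Amer. Math. Soc. 8 (1995).

[Zha26] S.-W. Zhang, *Heights and energies of nef line bundles I. Arithmetic measures and Monge–Ampère equations*, arXiv:2612.39903.
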